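# Zero-temperature phase boundary of the Ising spin glass on a random network with ferromagnetic bias and random field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground states of the Ising spin glass on a random network of mean connectivity $c$, with gaussian couplings of mean $J_0/c$ and a gaussian field of mean $h_0$ and width $\Delta$. Numerical solutions of the replica symmetric (RS) equations suggest that the glassy phases end at finite $J_0$ and $h_0$. We prove that at large finite $c$ their boundary is governed by one explicit number $\Lambda$, uniformly in $J_0$, $h_0$ and $\Delta$. For $\Lambda\le1-\varepsilon$ the energy landscape has at most two valleys and the RS ground-state energy is exact. For $\Lambda\ge1+\varepsilon$ it has infinitely many valleys. This establishes both the mixed phase and the RS ferromagnet, and locates the transition between them. For every $c>1$ we also prove that the mixed phase cannot persist beyond a finite $J_0$.

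## I. Introduction

Random exchange favors spin glass order, while a field or a ferromagnetic bias opposes it. In the fully connected theory the outcome is decided by the de Almeida–Thouless (AT) line [1], whose exactness is now a theorem [2]. At zero temperature that theory is glassy for every finite field and bias. Random networks of finite connectivity [3] are expected to behave differently.

Erichsen, Silveira and Magalhaes [4] examined this question for gaussian couplings and fields, using population dynamics and the two-replica method. For $c=4$ and $c=8$ they found that the AT line reaches $T=0$ at finite values of both $h_0$ and $J_0$. Related cavity calculations appear in Refs. [5]. For unbiased couplings in a uniform field, Parisi, Ricci-Tersenghi and Rizzo [6] derived the position of this endpoint at large connectivity. These works test the local stability of a solution of the cavity equations. They leave open whether that solution describes the true ground state.

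Rigorous results cover other parts of the problem. Correlation decay gives RS behavior when the interactions are weak enough [7]. The interpolation bounds [8] and the recently proved Mézard–Parisi formula [9] reach low temperatures, but they need a positivity condition that a ferromagnetic bias violates. The closest result with a bias is due to Coja-Oghlan, Cooley, Kang and Skubch [10]. They proved a cavity formula for the minimum bisection of a planted graph under a condition analogous to $J_0\ge C\sqrt{\ln c}$, with $C$ a large unspecified constant and with no converse.

Here we locate the zero-temperature transition of the model of Ref. [4] from both sides, with the sharp constant at large $c$, for arbitrary bias, field and field disorder. Section II defines the model and the valleys, Sec. III states the results, and Sec. IV concludes. The proofs are in the Appendix.

## II. The model

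The hamiltonian is
$$H(\sigma)=-\sum_{i<j}c_{ij}J_{ij}\sigma_i\sigma_j-\sum_ih_i\sigma_i,\qquad \sigma\in\{\pm1\}^N. \tag{1}$$
All disorder variables are independent. We have $c_{ij}=1$ with probability $c/N$ and $c_{ij}=0$ otherwise, $J_{ij}\sim\mathcal N(J_0/c,J^2/c)$, and $h_i\sim\mathcal N(h_0,\Delta^2)$. Throughout, $c>1$, $J>0$ and $J_0,h_0,\Delta\ge0$. The letters $K$ and $h$ denote a generic coupling and field. "Whp" means with probability tending to one as $N\to\infty$ at fixed parameters.

At $T=0$ the RS equation for the law $W$ of the effective field is
$$X\overset{d}{=}h+\sum_{l=1}^{\mathrm{Poisson}(c)}u(K_l,X_l),\qquad u(K,x)=\operatorname{sgn}(Kx)\min(|K|,|x|), \tag{2}$$
with independent $X_l\sim W$. An infinitesimal difference between two replicas crosses a bond when $|x|<|K|$. Its propagation is described by
$$(\mathcal Lf)(z)=c\,\mathbb E\big[\mathbf 1(|K|>|z|)\,f(X+z\operatorname{sgn}K)\big]. \tag{3}$$
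We call $W$ *unstable* if $\mathcal Lf\ge\lambda f$ for some $\lambda>1$ and some continuous, compactly supported $f\ge0$ that is not identically zero. Otherwise $W$ is *stable*. This is a test-function form of the eigenvalue criterion of Ref. [6].

To describe the actual landscape we use the ideas of essential uniqueness and multiple valleys [11]. Let $e(\sigma)=(H(\sigma)-\min H)/N$. Let $Nd(\sigma,\sigma')$ count the sites of the giant component where $\sigma$ and $\sigma'$ differ. Along a sequence of sizes $N$:

- There are *at least $n$ valleys* if there are random configurations $\tau^1,\dots,\tau^n$ with $e(\tau^k)\to0$ in probability, whose mutual distances are whp at least some fixed positive number.
- There are *exactly $n$ valleys* if, in addition, for each $\delta>0$ there is $\gamma>0$ such that whp every $\sigma$ with $e(\sigma)\le\gamma$ is within $\delta$ of some $\tau^k$.
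- There are *infinitely many valleys* if there are at least $n$ for every $n$.

Every sequence of sizes has a subsequence along which the number of valleys is defined (Lemma 1). Our statements hold along all such subsequences.

## III. Results

Put $s^2=\Delta^2+J^2+J_0^2/c$, and let $\varphi_s$ be the density of $\mathcal N(0,s^2)$. Let $M\ge0$ be the largest root of $M=\Gamma(M)$, where
$$\Gamma(y)=h_0+J_0\operatorname{erf}\!\big(y/(\sqrt2\,s)\big).$$
Define
$$\Lambda=2c\,\mathbb E|K|\,\varphi_s(M). \tag{4}$$

**Theorem 1.** *For each $\varepsilon\in(0,1/2)$ there is $c_0$ such that the following holds for all $c\ge c_0$ and all $J,J_0,h_0,\Delta$.*

*(a) If $\Lambda\le1-\varepsilon$, there are at most two valleys, and exactly one if $h_0>0$. Equation (2) has a stable solution $W$ for which, in probability,*
$$\frac{\min H}{N}\to-\mathbb E[h\operatorname{sgn}X]-\frac c2\,\mathbb E\big[K\operatorname{sgn}\big(K+u(X_1,X_2)\big)\big]. \tag{5}$$
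*Here $X$ is the right side of (2) and $\operatorname{sgn}0=0$.*

*(b) If $\Lambda\ge1+\varepsilon$, every solution of (2) is unstable and there are infinitely many valleys.*

We draw three consequences.

First, at fixed $\Delta/J$ we have $c\,\mathbb E|K|\sim J\sqrt{2c/\pi}$ and $M^2=(h_0+J_0)^2+o(1)$ near the transition. The boundary is therefore
$$(h_0+J_0)^2=(J^2+\Delta^2)\left[\ln\frac{4cJ^2}{\pi^2(J^2+\Delta^2)}+o(1)\right],\qquad c\to\infty. \tag{6}$$
The case $J_0=\Delta=0$ agrees with the prediction in Eq. (27) of Ref. [6].

Second, the mixed phase, called FM′ in Ref. [4], exists. Take $h_0=0$, fixed $\Delta/J$, large $c$, and $J_0\ge5s$ with $\Lambda\ge1+\varepsilon$. There are then infinitely many valleys, and all have magnetization at least $1/2$ in absolute value (see the remark after Lemma 5). In zero field this phase gives way to the RS ferromagnet at $J_0^2/J^2=\ln(4c/\pi^2)+o(1)$.

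Third, set $J_0=0$ and maximize (4) over $\Delta$. The field above which the ground state is RS for every strength of the random field is
$$h_0=(1+o(1))\,\frac{2J}{\pi}\sqrt{c/\mathrm e}. \tag{7}$$
This is much larger than the value $J\sqrt{\ln c}$ at $\Delta=0$. At large $c$, moderate field disorder thus enlarges the range of $h_0$ in which the system is glassy. The opposite trend was observed at $c=4$ and $8$ [4].

The next two theorems hold at every connectivity. Theorem 2 is the link between instability and the landscape that is used in Theorem 1(b).

**Theorem 2.** *Let $c>1$. If the number of valleys is finite along some sequence of sizes, then (2) has a stable solution.*

**Theorem 3.** *For every $c>1$, $J$, $h_0$ and $\Delta$ there is $J_0^*<\infty$ such that for $J_0>J_0^*$ there are at most two valleys. In particular, (2) then has a stable solution.*

## IV. Conclusions

The termination of the glassy phases at zero temperature is a property of the true ground states of (1). At large connectivity it occurs on the surface $\Lambda=1+o(1)$, for all biases and fields. In the direction of $J_0$, glassiness is absent beyond a finite value for every $c>1$, including the connectivities studied in Ref. [4].

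The location of the boundary is asymptotic in $c$. We do not treat the window $|\Lambda-1|<\varepsilon$, give a numerical value of $c_0$, or address positive temperatures.

## Appendix

Write $F=-H$. We use the Berry–Esseen and Efron–Stein inequalities, together with the following standard facts.

- The weighted graph converges locally to the Poisson($c$) tree. Sites of the giant component correspond to infinite trees.
- Fix $R$. Whp, for every set of at most $\zeta N$ sites, the sum of $1+|h_i|+\sum_jc_{ij}|J_{ij}|$ over its $R$-neighborhood is $o_\zeta(1)N$.
- The giant has $\varpi N+o_P(N)$ sites, with $\varpi>0$, and its number of edges exceeds this by order $N$. With probability $1-O(N^{-3})$ it has linear size and all other components have $O(\ln N)$ sites.
- For a Poisson($c$) number of independent marks $z_l$, the Mecke formula states that $\mathbb E\sum_l\phi(z_l,\{z_k\}_{k\ne l})=c\,\mathbb E\phi(z,\{z_k\})$, with $z$ an independent mark.

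### A. Proof of Theorem 2

**Lemma 1.** *Every sequence of sizes has a subsequence along which the number of valleys is defined.*

*Proof.* For integers $n\ge2$ and $t\ge1$ let
$$V_n(t)=\max_{\sigma^1,\dots,\sigma^n}\Big[\min_{k<k'}d(\sigma^k,\sigma^{k'})-t\sum_ke(\sigma^k)\Big]\in[0,1].$$
Outside an event of probability $O(N^{-3})$, changing one edge changes the giant by $O(\ln N)$ sites. Efron–Stein then gives $\operatorname{Var}V_n(t)\to0$.

Pass to a subsequence on which all $\mathbb EV_n(t)$ converge, and set $v_n=\lim_t\lim_N\mathbb EV_n(t)$. If $v_n>0$, letting $t\to\infty$ slowly produces at least $n$ valleys. If there are at least $n$ valleys and $v_{n+1}=0$, there are exactly $n$. ∎

Assume now that there are exactly $n$ valleys, with centers at mutual distance at least $4d_0$. Let $\Omega_k=\{\sigma:d(\sigma,\tau^k)\le d_0\}$.

Suppose that $F$ is changed by $o_P(N)$ in supremum norm and that boundedly many spins are pinned. Any maximizer over $\Omega_k$ still has $e=o_P(1)$, so it lies within $o_P(1)$ of $\tau^k$. Hence two samples that differ in $O_P(1)$ bonds and fields have matching valleys. Whp such maxima are the same whichever sample is used to define $\Omega_k$.

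In a fixed valley, define the effective field
$$x_j=\tfrac12\Big[\max_{\Omega_k,\,\sigma_j=1}F-\max_{\Omega_k,\,\sigma_j=-1}F\Big].$$
Whp $|x_j|\le|h_j|+\sum_ic_{ij}|J_{ij}|$, so these fields are tight.

**Lemma 2.** *Choose sites $v_1,\dots,v_L,i_1,\dots,i_p,j$ independently and uniformly. Deleting the edges at the $v$'s and pinning the $i$'s changes $x_j$ by $o_P(1)$.*

*Proof.* Call the original system $A$ and the modified one $B$. If $j$ is outside the giant, its component is whp unaffected. So let $j,j'$ be independent uniform sites of the giant.

For $S=A,B$, let $w^S$ be half the difference between the maxima of $F$ with $\sigma_j\sigma_{j'}=1$ and with $\sigma_j\sigma_{j'}=-1$. Reversing this product requires reversing $j$ or $j'$. The optimal reversal of either site moves only $o_P(N)$ spins of the giant, so whp it does not move the other. Therefore, whp,
$$|w^S|=\min(|x_j^S|,|x_{j'}^S|). \tag{8}$$

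Add the edge $jj'$ with a fresh coupling $K$. Up to $o(1)$ in total variation, a sample with a uniformly placed extra edge is a sample with a uniformly marked edge. In each of its $n$ valleys, the maximizers for $A$ and $B$ differ on $o_P(N)$ bonds of the giant. Whp they therefore agree on the marked bond.

The product $\sigma_j\sigma_{j'}$ in system $S$ is $\operatorname{sgn}(K+w^S)$. Since $K$ is an independent gaussian and the $w^S$ are tight, agreement forces $w^A-w^B=o_P(1)$.

Now partition a large square into small cells, and apply (8) to pairs $j,j'$ whose points $(|x^A|,|x^B|)$ lie in the same cell. This gives $|x_j^A|-|x_j^B|=o_P(1)$. Finally, the two fields whp do not have opposite signs, because the two maximizers agree at $j$. ∎

Pinning the sites one at a time shows that, with the edges at the $v$'s deleted,
$$\max\{F:\sigma_{i_l}=\varsigma_l\text{ for }l\le p\}=\max F+\sum_l\big(x_{i_l}\varsigma_l-|x_{i_l}|\big)+o_P(1). \tag{9}$$
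Both maxima are over $\Omega_k$.

For a law $\nu$ on pairs $(x,x')$, let $T_\rho\nu$ be the law of
$$(X,X')=\Big(h+\sum_lu(K_l,x_l),\ h+\sum_lu(K_l',x_l')\Big).$$
Here $K_l'=K_l$ with probability $1-\rho$, and otherwise $K_l'$ is an independent copy.

**Lemma 3.** *There are a solution $W\neq\delta_0$ of (2), a sequence $\rho\downarrow0$, and exchangeable fixed points $\nu_\rho$ of $T_\rho$ that converge weakly to the law of $(X,X)$, where $X\sim W$.*

*Proof.* **Fixed points.** Obtain a second sample by redrawing each coupling with probability $\rho$. Choose one valley in each sample, and let $\nu$ be the empirical law of $(x_i,x_i')$.

In this pair of samples, redraw the fields and all edges at $L$ random sites. By Lemma 2, $\nu$ changes by $o_P(1)$. We have $|x+K|-|x-K|=2u(K,x)$. Thus, by (9), the field pairs at the $L$ sites are asymptotically independent draws from $T_\rho\nu$.

The $L$ sites are also independent of the redrawn samples, so their field pairs are uniform draws from the new empirical law. A union bound over the $n^2$ pairs of valleys shows that $\nu$ and $T_\rho\nu$ differ on any bounded Lipschitz function by $O_P(L^{-1/2})+o_P(1)$. Since $L$ is arbitrary, every subsequential limit of $\nu$ is almost surely a fixed point.

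Whp the two hamiltonians differ by $O(\rho)N$. We may therefore choose valleys whose centers are at distance $o_\rho(1)$. Only a fraction $o_\rho(1)$ of sites lie in small components that contain a redrawn bond. This gives fixed points with $\nu(xx'<0)=o_\rho(1)$.

**The marginals stay away from $\delta_0$.** This is automatic unless $h_0=\Delta=0$, since otherwise $\delta_0$ does not solve (2). So assume $h_0=\Delta=0$.

The coupling signs on a spanning forest, together with the set of unsatisfied bonds, determine all other coupling signs. There are order $N$ of those. A union bound over small sets of bonds shows that, for some $\alpha>0$, whp every configuration has at least $\alpha N$ sites touching an unsatisfied bond.

By (9), a redrawn bond is satisfied at the optimum if $|K|>|x|+o_P(1)$. The same sampling argument as above gives $c\,\mathbb P(|K|\le|x|)\ge\alpha$ for both marginals. This inequality survives weak limits.

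**The limit is diagonal.** Take a weak limit as $\rho\to0$. It is a fixed point of $T_0$ with $xx'\ge0$ almost surely, and neither marginal is $\delta_0$.

A term with $x_l\neq0$ and a small enough coupling gives $X$ a continuous conditional law, and likewise for $X'$. Thus $\mathbb P(xx'\ne0)>0$, and so $\mathbb P(xx'>0)>0$.

Terms with $x_lx_l'>0$ and small couplings shift $X$ and $X'$ by equal small amounts of either sign. Suppose $\mathbb P(x\ne x')>0$. One term with unequal entries, followed by finitely many such shifts, would then give $\mathbb P(XX'<0)>0$. So the limit is diagonal. Call its marginal $W$.

**Exchangeability.** We use the conditionally independent copies of Aldous and Bandyopadhyay [12]. By Kolmogorov extension, a fixed point of $T_\rho$ defines fields $(x_v,x_v')$ that satisfy both recursions at every vertex of the Poisson tree.

Condition on the tree and on all $h,K,x$. Draw two independent copies $(K',x')$ and $(K'',x'')$ of the remaining variables. Distinct subtrees stay independent. Hence $(x',x'')$ is an exchangeable fixed point of $T_{2\rho-\rho^2}$, with the same diagonal limit. ∎

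*Proof of Theorem 2.* Suppose that the law $W$ of Lemma 3 satisfies $\mathcal Lf\ge\lambda f$ with $\lambda>1$.

Every solution of (2) other than $\delta_0$ has full support, because its terms take all sufficiently small values. Thus $\mathcal Lf$ is continuous and strictly positive.

Fix $0<b<a/2$. Put $q(\delta)=\min(\delta^2,a^2)$ and
$$D=\int q(x-x')\max_{[x,x']}f\;d\nu_\rho,$$
where $[x,x']$ is the interval with these endpoints. For small $\rho$ we have $0<D<\infty$. Indeed, $f(X)>0$ with positive probability, and one further term with small redrawn couplings makes $X\ne X'$.

Let $u_l,u_l'$ be the terms of $X,X'$. Write $\delta_l=u_l-u_l'$, $S=\sum_l|\delta_l|$ and $\bar X=(X+X')/2$. A superscript $(l)$ means that term $l$ is omitted. Given the unordered pairs $\{u_l,u_l'\}$, the signs of the $\delta_l$ are independent and fair. With $\mathcal A=\{l:S^{(l)}\le b\}$, we claim that
$$\mathbb E_{\rm signs}\,q\Big(\sum_l\delta_l\Big)\ge(1-2b/a)^2\sum_{l\in\mathcal A}q(\delta_l). \tag{10}$$
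If $S\le a$, the left side equals $\sum_l\delta_l^2$. If $S>a$, then $\mathcal A$ has at most one element, and when it has one, $|\sum_l\delta_l|\ge a-2b$. This proves (10).

Let $\omega_f$ be the modulus of continuity of $f$. For $l\in\mathcal A$ and $z\in[u_l,u_l']$, whatever the signs,
$$\max_{[X,X']}f\ge f(\bar X^{(l)}+z)-\omega_f(b).$$
Let $z_*$ maximize $f$ on $[x,x']$. If $K'=K$ and $|K|>|z_*|+a$, then $[u,u']$ contains $z_*\operatorname{sgn}K$ and $q(u-u')\ge q(x-x')$. The Mecke formula now gives
$$D\ge(1-2b/a)^2(1-\rho)\int q(x-x')\,\Phi(z_*)\,d\nu_\rho,$$
where
$$\Phi(z)=c\,\mathbb E\Big[\mathbf 1(|K|>|z|+a,\ S\le b)\,\big(f(\bar X+z\operatorname{sgn}K)-\omega_f(b)\big)_+\Big].$$

As $\rho\to0$, we have $S\to0$ in probability and $\bar X\to W$ in law. Letting $\rho$, then $b$, then $a$ tend to zero, we get $\Phi\to\mathcal Lf$ uniformly. For suitable values, therefore,
$$(1-2b/a)^2(1-\rho)\,\Phi\ge\lambda^{-1/2}\mathcal Lf\ge\lambda^{1/2}f$$
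on the support of $f$. This gives $D\ge\lambda^{1/2}D$, a contradiction. ∎

### B. Poisson sums and the proof of Theorem 1(b)

In Parts B and C, estimates as $c\to\infty$ are uniform in the parameters. Constants may depend on $\varepsilon$.

Choose units with $c\,\mathbb EK^2=1$. Then $K=(a+bZ)/\sqrt c$, with $Z$ standard gaussian and $a^2+b^2=1$. We have $J_0=a\sqrt c$, $s^2=1+\Delta^2$ and $\sqrt{c/3}\le c\,\mathbb E|K|\le\sqrt c$. Put
$$\ell=\ln c,\qquad r=\ell/\sqrt c,\qquad\kappa(z)=\mathbb P(|K|>|z|),$$
$$\Lambda(y)=2c\,\mathbb E|K|\,\varphi_s(y),\qquad g(y)=y-\Gamma(y).$$

The probability $\kappa(r)$ decays faster than any power of $c$. The function $g$ is convex on $[0,\infty)$, with $g(0)\le0$ and $g'(M)\ge0$. Also $\Gamma'(y)=2J_0\varphi_s(y)\le\Lambda(y)$.

If $J_0\ge2s$, then $\Gamma(J_0/2)>J_0/2$, so $M\ge J_0/2$. Thus $J_0\le2(s+M)$ in all cases. Moreover, if $b<1/2$ and $\Delta<1$, then $M/s\ge\sqrt c/4$.

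Call a variable $u$ *regular* if $|u|\le|K|$ and $\mathbb P(u\ne\varsigma K)\le\ell^{-10}$ for some sign $\varsigma$ independent of $K$. A *regular sum* is a constant, plus $\Delta Z$, plus a Poisson($c$) number of independent copies of a regular variable.

**Lemma 4.** *Let $X$ be a regular sum with mean $y$.*

*(i) $X$ is within $O(c^{-1/2})$ in Kolmogorov distance of a gaussian with mean $y$ and variance $s^2-O(\ell^{-5})$. For an independent $K$,*
$$h_0+c\,\mathbb Eu(K,X)=\Gamma(y)+O\big((s+M)\ell^{-5}\big). \tag{11}$$

*(ii) Suppose that $|y|\le3s\sqrt\ell$, and that $b\ge1/2$ or $\Delta\ge1$. For $f=\kappa$ and for $f=(\kappa-1/c)_+$, we have $c\,\mathbb Ef(X)=(1+o(1))\Lambda(y)$.*

*(iii) If $y\ge2s\sqrt\ell$, then $c\,\mathbb E\kappa(X)=o(1)$.*

*Proof.* By Cauchy–Schwarz, $c\,\mathbb Eu^2=1-O(\ell^{-5})$. Also $c\,\mathbb E|u|^3=O(c^{-1/2})$, so Berry–Esseen gives the first claim. Equation (11) follows from it and from
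$$|c\,\mathbb E_Ku(K,x)-J_0\operatorname{sgn}x|\le J_0\mathbf 1(|x|\le r)+c^{-10}.$$

For $|\theta|\le3\sqrt\ell$, Taylor expansion gives
$$\ln\mathbb E\mathrm e^{-\theta X}=-\theta y+\theta^2s^2/2+o(1). \tag{12}$$
Take $\theta=2\sqrt\ell/s$ and use $\sup_z\mathrm e^{\theta z}\kappa(z)=O(1)$. This proves (iii).

For (ii), take $\theta=y/s^2$ and tilt the law of $X$ by $\mathrm e^{-\theta X}$. With $f_\theta(z)=\mathrm e^{\theta z}f(z)$, Eq. (12) gives
$$\mathbb Ef(X)=(1+o(1))\,\mathrm e^{-y^2/2s^2}\,\tilde{\mathbb E}f_\theta(X).$$
The tilted sum has mean $o(1)$, variance $s^2+o(1)$, and total third absolute jump moment $O(c^{-1/2})$. Its characteristic function $\chi$ therefore satisfies $\chi(k/s)\to\mathrm e^{-k^2/2}$.

The Fourier transform of $f_\theta$ is $O(c^{-1/2})$ everywhere. At $k/s$ it equals $(1+o(1))\,2\mathbb E|K|$ for fixed $k$. Fourier inversion gives (ii) once large $k$ are controlled.

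If $\Delta\ge1$, use $|\chi(k)|\le\mathrm e^{-s^2k^2/4}$. Otherwise $s<\sqrt2$ and $b\ge1/2$. The density of $\sqrt cK$ is then bounded below on $[-2,2]$. Restricting to this range gives
$$c\,\mathbb E\big[\mathrm e^{-\theta u}(1-\cos ku)\big]\ge c_1\min(k^2,c)$$
for an absolute $c_1>0$, since the event $u\ne\varsigma K$ removes only $O(\ell^{-10})\min(k^2,c)$. Thus $|\chi(k)|\le\mathrm e^{-c_1\min(k^2,c)}$. Finally, $f_\theta(\cdot/\sqrt c)$ is bounded in $H^1(\mathbb R)$, so $\int|\hat f_\theta|=O(1)$. The range $|k|>\sqrt c$ therefore contributes only $O(\mathrm e^{-c_1c})$. ∎

*Proof of Theorem 1(b).* Since $\Lambda\ge1$, we have $M\le s\sqrt\ell$. Hence $b\ge1/2$ or $\Delta\ge1$. Suppose that $W$ is a stable solution, and let $X\sim W$.

We first show that $u(K,X)$ is regular. If $\Delta\ge1$, then $\mathbb P(|X|<|K|)=O(c^{-1/2})$, which suffices.

If $b\ge1/2$, put $r_0=\ell^{1/4}/\sqrt c$ and $f(z)=(1-|z|/(2r_0))_+$. When $|X|\le r_0$, one of the two signs gives $f(X\pm z)\ge f(z)/2$. Hence
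$$\mathcal Lf\ge\tfrac c2\,\mathbb P(K<-2r_0)\,\mathbb P(|X|\le r_0)\,f.$$
Here $\mathbb P(K<-2r_0)=c^{-o(1)}$, so stability forces $\mathbb P(|X|\le r_0)\le c^{-1+o(1)}$. Also $\kappa(r_0)=o(\ell^{-10})$. Regularity follows.

Thus $X$ is a regular sum. By (11), its mean $y$ satisfies $g(|y|)\le Cs\ell^{-9/2}$. On the other hand, $2J_0\varphi_s(M)\le1$ implies $g'(M+z)\ge1-\mathrm e^{-z^2/2s^2}$ for $z\ge0$. Hence $g(M+s/\ell)\ge s/(12\ell^3)$, and so $|y|\le M+s/\ell$.

Now take $f=(\kappa-1/c)_+$, which is supported in $[-r,r]$. Lemma 4(ii), applied to $X\pm z$, gives for $|z|\le r$
$$\mathcal Lf(z)\ge(1-o(1))\,\Lambda\,\kappa(z)\ge(1+\varepsilon/2)f(z).$$
This contradicts stability. Theorem 2 completes the proof. ∎

### C. Proof of Theorem 1(a)

We show that low-energy states lie near a reference configuration, and that the cavity iteration forgets any initial condition that close to it. Propagating intervals of fields is an idea from Perrupato *et al.* [13]. Using the sparsity of small subgraphs follows the core arguments of Ref. [10]. We combine the two by widening the intervals slightly at each step.

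Assume $\Lambda\le1-\varepsilon$. Put
$$\xi=(s+M)\ell^{-2},\qquad\eta=(s+M)c^{-0.01},\qquad\delta_*=\min(s,c^{0.4})\,c^{-0.45}.$$
For $y\ge M-2\xi$ and any regular sum $X$ with mean $y$,
$$\Gamma'(y)\le1-\varepsilon+o(1),\qquad c\,\mathbb E\kappa(X)\le1-\varepsilon+o(1). \tag{13}$$
If $y\ge2s\sqrt\ell$, both quantities are $o(1)$. Otherwise $M\le3s\sqrt\ell$, so $\Lambda(y)\le\Lambda\,\mathrm e^{2\xi M/s^2}=\Lambda+o(1)$, and Lemma 4(ii) applies.

Define the reference configuration by $\tau_i=1$ if $s\le c^{0.4}$, and by $\tau_i=\operatorname{sgn}(h_i-h_0+M)$ otherwise. In both cases $h_0+J_0\,\mathbb E\tau_i\ge M$. Write $m(\sigma)=N^{-1}\sum_i\sigma_i$.

**Lemma 5.** *For small $\gamma>0$, whp every $\sigma$ with $e(\sigma)\le\gamma$ and $m(\sigma)\ge-\gamma$ differs from $\tau$ at no more than $2\delta_*N$ sites.*

*Proof.* Flipping $\gamma N$ spins changes $e$ by $o_\gamma(1)$. It is therefore enough to prove the bound $\delta_*N$ when $m(\sigma)\ge0$.

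**Case $s\le c^{0.4}$.** Let $S$ be the set of negative spins, with $|S|=\delta N$ and $\delta\le1/2$. Then $F(\tau)-F(\sigma)=2Y_S$, where
$$Y_S=\sum_{i\in S}h_i+\sum_{i\in S,\,j\notin S}c_{ij}J_{ij}.$$
Suppose $0<E\le\ell$ and $h_0+J_0\ge s\sqrt{2E}$. Take $\theta=(1-\delta)\sqrt{2E}/s$. We have $c(\mathbb E\mathrm e^{-\theta K}-1)=-\theta J_0+\theta^2/2+o(1)$, and hence
$$\sum_{|S|=\delta N}\mathbb E\mathrm e^{-\theta Y_S}\le\exp\Big(\delta N\big[\ln(\mathrm e/\delta)-(1-\delta)^2E+o(1)\big]\Big). \tag{14}$$

Since $\Lambda\le1$ and $h_0+J_0\ge M$, we may take $E=\ln(\sqrt c/(3s))\ge0.09\ell$. For $\delta_*\le\delta\le1/\ell$, the bracket is at most $-0.05\ell+O(1)$. For $1/\ell\le\delta\le1/2$, it is at most $\ln(\mathrm e\ell)-E/4+o(1)$. By Markov's inequality, whp all these sets have $Y_S\ge\delta N/(2\theta)$. This excludes them when $\gamma$ is small.

**Case $s>c^{0.4}$.** An exponential moment bound with parameter $1$, and a union bound over $\sigma$, give whp
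$$F(\sigma)=\sum_ih_i\sigma_i+\tfrac12NJ_0m(\sigma)^2+O(N),$$
with an absolute constant. Put $\psi(m)=\mathbb E|h_0+J_0m+sZ|-J_0m^2/2$ and $m_*=\operatorname{erf}(M/(\sqrt2s))$. Since $s-\Delta\le1$, the law of large numbers yields $F(\tau)/N\ge\psi(m_*)-C$. With $m=m(\sigma)$, it also yields
$$\frac{F(\sigma)}N\le\psi(m)-\frac2N\sum_i\big(-\sigma_i(h_i+J_0m)\big)_++C.$$

Set $y=h_0+J_0m$. If $J_0=0$, then $y=M$ and $\psi$ is constant. Otherwise, convexity of $g$ and (13) give
$$\psi(m_*)-\psi(m)=\frac1{J_0}\int_M^yg\ \ge\ \frac{\varepsilon}{4J_0}\min(|y-M|,\xi)^2.$$
We have $J_0\le\sqrt c$ and $\xi\ge c^{0.39}$. So $e(\sigma)\le1$ implies $|y-M|\le c^{0.3}$ and $\sum_i(-\sigma_i(h_i+J_0m))_+\le CN$.

A site with $\sigma_i\ne\tau_i$ has either $|h_i-h_0+M|\le2c^{0.3}$ or $\sigma_i(h_i+J_0m)\le-c^{0.3}$. There are at most $Cc^{-0.1}N\le\delta_*N$ such sites. ∎

*Remark.* With $E=25/2$, the bracket in (14) is negative for $1/4\le\delta\le1/2$. Together with spin reversal symmetry in law, this proves the magnetization bound stated for the mixed phase in Sec. III.

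Define the cavity iteration started from $\sigma$ by
$$x^0_{i\to j}[\sigma]=\sigma_i\cdot\infty,\qquad x^{t+1}_{i\to j}[\sigma]=h_i+\sum_{k\in\partial i\setminus j}u\big(J_{ki},x^t_{k\to i}[\sigma]\big).$$
The field $x_i^t[\sigma]$ is defined in the same way, with the sum over all neighbors.

Fix an integer $t_0\ge1$. Define intervals by $I^0_{i\to j}=\{\tau_i\cdot\infty\}$ and
$$I^{t+1}_{i\to j}=h_i+\sum_{k\in\partial i\setminus j}U^t_{k\to i}+[-\eta_t,\eta_t],\qquad\eta_t=\eta\,\mathbf 1(t<t_0).$$
Here $U^t_{k\to i}=u(J_{ki},I^t_{k\to i})$, with one exception. If $t<t_0$ and $|J_{ki}|>r$, we set $U^t_{k\to i}=[-|J_{ki}|,|J_{ki}|]$. Define $I^t_i$ likewise. Clearly $x^t[\tau]\in I^t$.

Let $\omega(z)=1$ for $|z|\le r$ and $\omega(z)=2c$ otherwise. On the Poisson tree put $w_t=c\,\mathbb E\int_{U^t}\omega(z)\,dz$.

**Lemma 6.** *On the tree, for all $t$:*

1. *$U^t=\{\varsigma K\}$ outside an event of probability at most $\ell^{-10}$, where the sign $\varsigma$ is independent of the coupling $K$ of the edge.*
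2. *$w_t\le6\eta/\varepsilon$.*
3. *$\mathbb E\min I^{t+1}\ge M-\xi$.*

*Moreover, $w_{t+1}\le(1-\varepsilon/2)w_t$ for $t\ge t_0$.*

*Proof.* At $t=0$ the claims follow from $w_0\le c^{-10}$ and $h_0+J_0\,\mathbb E\tau_i\ge M$. Assume them at time $t$.

We have $\omega\kappa\le\kappa+c^{-10}$. So, for any regular sum $X$ with mean at least $M-\xi$,
$$c\,\mathbb E(\omega\kappa)(X+z)\le(1-\varepsilon/2)\,\omega(z)\qquad\text{for all }z. \tag{15}$$
For $|z|\le r$ this follows from (13). For $|z|>r$ it follows from $\kappa\le1$.

For $\theta\in[0,1]$, let $X^\theta$ and $u_l^\theta$ be the points at relative position $\theta$ in $I^{t+1}$ and $U_l^t$. Then $X^\theta=h+\sum_lu_l^\theta+(2\theta-1)\eta_t$ is a regular sum with mean at least $M-\xi$.

The length of $I^{t+1}$ is $2\eta_t+\sum_l|U^t_l|$. Also $|\partial_xu(K,x)|=\mathbf 1(|x|<|K|)$. The Mecke formula and (15) give
$$\begin{aligned}
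c\,\mathbb E\int_{u(K,I^{t+1})}\omega&=c\,\mathbb E\int_{I^{t+1}}\omega\kappa\\
&=\int_0^1c\,\mathbb E\Big[\Big(2\eta_t+\sum_l|U_l^t|\Big)(\omega\kappa)(X^\theta)\Big]d\theta\\
&\le(1-\varepsilon/2)(2\eta_t+w_t).
\end{aligned}$$
The exceptional bonds add at most $c^{-10}\le\eta$, and they add nothing when $t\ge t_0$. This proves claim 2 and the final assertion.

For claim 1, $U^{t+1}=\{K\operatorname{sgn}X^0\}$ unless $|K|>r$ or $I^{t+1}$ meets $[-r,r]$. Put $\eta'=(s+M)c^{-0.005}$. By Markov's inequality and Lemma 4(i), the second event has probability at most
$$\mathbb P(|I^{t+1}|>\eta')+\mathbb P(|X^0|\le\eta'+r)=O(\ell c^{-0.005}).$$

For claim 3, use $\min U^{t+1}\ge u(K,X^0)-|U^{t+1}|$, together with (11) and (13):
$$\mathbb E\min I^{t+2}\ge\Gamma(M-\xi)-o(\xi)\ge M-(1-\varepsilon/2)\xi-o(\xi)\ge M-\xi.\qquad∎$$

**Lemma 7.** *There are $\epsilon_t\to0$ such that, for each $t\ge2$, the following holds whp. For every $\sigma$ differing from $\tau$ at no more than $2\delta_*N$ sites, the sum of $|x^t[\sigma]-x^t[\tau]|$ over sites and directed edges is at most $\epsilon_tN$.*

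*Proof.* Let $B_t$ be the set of sites $i$ at which $x_i^t[\sigma]$ or some $x^t_{i\to j}[\sigma]$ lies outside its interval. Put $\delta_1=c^{-0.6}$ and $\hat J_{ik}=c_{ik}J_{ik}\mathbf 1(|J_{ik}|\le r)$.

We first show that $|B_1|\le\delta_1N$. Let $S=\{k:\sigma_k\ne\tau_k\}$. Omitting one neighbor changes a discrepancy by at most $2r\le\eta/2$. So each $i\in B_1$ has $|\sum_{k\in S}\hat J_{ik}\tau_k|>\eta/4$.

If $|B_1|>\delta_1N$, there are a set $B$ of size $\lceil\delta_1N\rceil$ and signs $\varsigma_i$ with
$$Y=\sum_{i\in B,\,k\in S}\varsigma_i\hat J_{ik}\tau_k>\eta|B|/4.$$
Condition on the fields, fix $S,B,\varsigma$, and take $\theta=c^{0.2}$. Then
$$\ln\mathbb E\mathrm e^{\theta Y}\le2\delta_*|B|(\theta J_0+2\theta^2)=o(\theta\eta|B|).$$
The probability of the event is thus at most $\exp(-sc^{-0.41}N/8)$. There are only $\exp(O(\ell sc^{-0.45})N)$ choices of $S,B,\varsigma$. Hence whp $|B_1|\le\delta_1N$ for all $\sigma$ considered.

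Next put $D=c^{0.45}$. Whp every set of $n\le2\delta_1N$ sites spans at most $Dn$ edges, because
$$\sum_{1\le n\le2\delta_1N}\left[\frac{\mathrm eN}{n}\Big(\frac{\mathrm ecn}{2DN}\Big)^{D}\right]^n\to0.$$
For $1\le t<t_0$, only bonds with $|J_{ki}|\le r$ can carry a message outside $U^t$, and each errs by at most $2r$. So a site of $B_{t+1}$ has at least $\eta/(2r)\ge c^{0.48}$ neighbors in $B_t$.

If $|B_{t+1}|>|B_t|/2$, we would obtain a set of at most $2|B_t|$ sites spanning at least $c^{0.48}|B_t|/4$ edges. This is impossible. Hence $|B_{t_0}|\le2^{-t_0}N$.

At time $t=t_0+R$, both iterations lie in the same intervals outside the $R$-neighborhood of $B_{t_0}$. By Lemma 6 and local convergence, the mean length of these intervals tends to zero as $R\to\infty$, uniformly in $t_0$. For fixed $R$, the contribution of the neighborhood tends to zero as $t_0\to\infty$. Letting $R$ grow slowly with $t$ proves the lemma. ∎

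*Proof of Theorem 1(a).* We proceed in four steps.

**The sign of the magnetization.** Apply the map $(\sigma_i,\,h_i-h_0)\mapsto(-\sigma_i,\,h_0-h_i)$. It shows that
$$\mathbb E\max_{m\le-\gamma}F\le\mathbb E\max_{m\ge\gamma}F-2h_0\gamma N.$$
Both maxima concentrate. If $h_0>0$, all states of low enough energy therefore have $m\ge-\gamma$ whp. If $h_0=0$, the map preserves the law of the model, so states with $m\le0$ obey the mirrored statements. In either case, with probability at least $1/2-o(1)$, Lemmas 5 and 7 apply to an exact ground state.

**Convergence on the tree.** Suppose that the ball of radius $t$ around $i$ is a tree. Then $2x_i^t[\sigma]$ is the difference between the maxima of $F$ with spin $i$ equal to $+1$ and to $-1$, when the spins at distance at least $t$ are fixed to $\sigma$.

For a ground state, $\sigma_ix_i^t[\sigma]$ is thus nonnegative and nonincreasing in $t$. By Lemma 7 and local convergence, the root fields $X^t=x^t[\tau]$ on the tree satisfy, for any $t_1<t_2<\cdots$,
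$$\sum_k\mathbb E|X^{t_{k+1}}-X^{t_k}|\le\mathbb E|h|+c\,\mathbb E|K|+2\sum_k\epsilon_{t_k}.$$
Since $\epsilon_t\to0$, the sequence $X^t$ is Cauchy in $L^1$. The limiting fields satisfy the cavity recursion, and their law $W$ solves (2).

**Stability and absence of ties.** Each $X^t$ is a regular sum with mean at least $M-\xi$, by Lemma 6. Since $\kappa$ is continuous, the bound (13) for $X^t+z$ with $|z|\le r$ passes to the limit. Hence (15) holds for $X\sim W$, and
$$\mathcal L(\omega\kappa)\le(1-\varepsilon/2)\,\omega\kappa.$$
Every compactly supported continuous $f$ is bounded by a multiple of $\omega\kappa$. So $\mathcal L^nf\to0$, and $W$ is stable.

By the Mecke formula, the expected number of paths of length $n$ from the root on which every message has $|x|<|K|$ is $\mathbb E(\mathcal L^n1)(X)$. Since $\mathcal L1\le c\,\omega\kappa$, this tends to zero. The cluster formed by these paths is therefore finite.

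The root field is a signed sum of the fields in this cluster and the couplings on its boundary. On an infinite tree the boundary is nonempty. Given the tree, there are countably many such sums, each with a continuous law. Thus the root field is almost surely nonzero on an infinite tree.

**Valleys and energy.** Fix $t$ and $\zeta>0$. If $\sigma_ix_i^t[\sigma]<-\zeta$ and the ball around $i$ is a tree, optimizing inside that ball gains at least $2\zeta$. A positive density of such sites contains a positive density with disjoint balls. Their density therefore tends to zero with $e(\sigma)$.

Choose $\zeta$ small, then $t$ large, then $\gamma$ small. Lemmas 5 and 7 and the absence of ties show that every $\sigma$ with $e(\sigma)\le\gamma$ and $m(\sigma)\ge-\gamma$ agrees with $\operatorname{sgn}x_i^t[\tau]$ on all but an arbitrarily small fraction of the giant. With the first step, this proves the claims on valleys.

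For a ground state and an edge with a tree neighborhood, optimizing over the two endpoints gives
$$\sigma_i\sigma_j=\operatorname{sgn}\big(J_{ij}+u(x^t_{i\to j}[\sigma],x^t_{j\to i}[\sigma])\big).$$
The variable $K+u(X_1,X_2)$ has no atoms, so the bond energy converges to the second term of (5). The field energy converges to the first term. On a finite component the only possible tie is a global flip, and in that case its field energy is zero, as (5) requires.

This identifies the limit on an event of probability at least $1/2-o(1)$. Concentration of $\min H/N$ completes the proof. ∎

### D. Proof of Theorem 3

This is a Peierls-type argument. Divide all energies by $J_0/c$. As $J_0\to\infty$, the couplings tend to $1$ and the fields tend to $0$, with convergence of all exponential moments. Put
$$D_i=|h_i|+\sum_jc_{ij}|J_{ij}-1|,\qquad D(S)=\sum_{i\in S}D_i.$$
Let $\partial S$ be the set of edges leaving $S$. Call a connected set with $|S|\le\frac34\varpi N$ *defective* if $|\partial S|\le4\alpha|S|$ or $D(S)\ge\alpha|S|$.

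**Large defective sets are rare.** Let $p_n$ be the probability that the component of a given site $v$ has size $n$. Exploring the component gives
$$p_n\le\mathbb P\big(\mathrm{Bin}(N-1,\,1-(1-c/N)^n)=n-1\big)\le C\mathrm e^{-In}$$
for $n\le\frac34\varpi N$, with $I=I(c)>0$.

The expected number of connected sets of size $n$ that contain $v$ and have exactly $k$ boundary edges is at most $p_n(2cn)^k/k!$. Choose $\alpha>0$ so small that the sum over $k\le4\alpha n$ is at most $C\mathrm e^{-In/2}$.

The expected number of trees on $n$ sites containing $v$ is at most $(\mathrm ec)^n$. Fix $\theta$ with $2\mathrm ec\,\mathrm e^{-\theta\alpha}<1$. Given that such a tree is present, its vertex set satisfies $\mathbb E\mathrm e^{\theta D(S)}\le2^n$ once $J_0$ is large.

So the probability that $v$ lies in a defective set of size $n$ decays exponentially in $n$, uniformly in large $J_0$. Whp, the density of sites lying in defective sets of size at least $L$ is therefore at most some $\epsilon_L\to0$. Here we use local convergence for bounded sizes and Markov's inequality for the tail.

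**Minority clusters are small.** Let $\sigma,\sigma'$ have $e\le\gamma$, and let each be positive on at least half of the giant. We consider only sites of the giant.

Flipping a negative cluster $S$ gains at least $2(|\partial S|-D(S))$. The gains of distinct clusters add. For each of the two configurations, therefore,
$$\sum_S\big(|\partial S|-D(S)\big)_+\le\gamma N/2. \tag{16}$$
Nondefective clusters contain at most $\gamma N/(6\alpha)$ sites in total. Every cluster has $|\partial S|\ge1$, so there are at most $\gamma N/2+\sum_iD_i$ clusters. Choose $L$ large, then $J_0$ large, then $\gamma$ small. Each configuration then has at most $\varpi N/4$ negative sites. This fixes $J_0^*$.

Let $Q$ be a component of the union of the two negative sets. Its boundary is contained in the union of the boundaries of the clusters $S\subset Q$ of the two configurations. If $Q$ is not defective, then
$$2\alpha|Q|\le|\partial Q|-2D(Q)\le\sum_{S\subset Q}\big(|\partial S|-D(S)\big)_+.$$
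By (16), for every $L$, all but $(\gamma/(2\alpha)+\epsilon_L)N$ of the sites where $\sigma\ne\sigma'$ lie in components of the disagreement set of size less than $L$.

**Small disagreements cost energy.** Flipping such a component $S$ changes the energies of $\sigma$ and $\sigma'$ by opposite amounts $\pm E_S$. Hence $\sum_S|E_S|\le2\gamma N$.

Each $E_S/2$ is a signed sum of the fields in $S$ and the couplings on the nonempty boundary $\partial S$. By local convergence, the density of sites in a connected set of size less than $L$ that has such a sum in $[-\zeta,\zeta]$ tends to zero with $\zeta$. The remaining components contain at most $L\gamma N/\zeta$ sites.

Take $L$ large, then $\zeta$ small, then $\gamma$ small. This makes $d(\sigma,\sigma')$ arbitrarily small. The same argument applies to configurations that are negative on at least half of the giant. So there are at most two valleys, and Theorem 2 supplies a stable solution. ∎
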